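# The Jacobi–Trudi formula for interpolated Schur multiple zeta values with arbitrary entries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bachmann's Jacobi–Trudi formula for interpolated Schur multiple zeta values requires the tableau to be constant along diagonals. Its known extensions keep this hypothesis or sum over all permutations within the diagonals. We prove a formula for a single tableau with arbitrary entries, for every skew shape and every outside decomposition. It is a signed sum over rooted forests. The unbranched forests are exactly the terms of the Jacobi–Trudi determinant, and the branched ones cancel in the diagonal-constant case. The expansion is unique. We also prove a converse: as a function of one shift parameter per diagonal, a linear combination of Schur multiple zeta values has a formula of Jacobi–Trudi type if and only if it is symmetric within each diagonal.

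## 1. Introduction

### 1.1 Notation

A *diagram* is a finite nonempty set $D\subset\mathbb Z^2$, drawn in matrix coordinates, that is convex for the componentwise order: $u\le w\le v$ and $u,v\in D$ imply $w\in D$. Up to translation these are the skew Young diagrams.

The box $u=(i,j)$ has *content* $c(u)=j-i$. Its neighbours $u^\downarrow=(i+1,j)$ and $u^\leftarrow=(i,j-1)$ have content $c(u)-1$. Let $D_c$ be the diagonal of content $c$, and put

$$d_c=|D_c|,\qquad G=G(D)=\prod_c \operatorname{Sym}(D_c),\qquad r(D)=\sum_c\max(d_c-d_{c-1},0).$$

For a partition, $r(D)$ is the length of the main diagonal. A *ribbon* is a diagram whose contents form an interval and occur once each.

A filling $m:D\to\mathbb Z_{>0}$ is *ordered* if it increases weakly along rows and columns and strictly along diagonals. Let $\operatorname{ver}(m)$ and $\operatorname{hor}(m)$ count the pairs of vertically and horizontally adjacent boxes with equal values. For a tableau $\mathbf k\in\mathbb C^D$, following Bachmann [B], set

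$$\zeta_N^t(\mathbf k)=\sum_{\substack{m\text{ ordered}\\ \text{all } m_u<N}}t^{\operatorname{ver}(m)}(1-t)^{\operatorname{hor}(m)}\prod_{u\in D}m_u^{-k_u}.$$

We omit $N$ for the limit $N\to\infty$. A single column gives Yamamoto's interpolated multiple zeta value $\zeta^t(k_1,\dots,k_n)$ [Ya]. The case $t=0$ gives the Schur multiple zeta values of Nakasuji, Phuksuwan and Yamasaki [NPY].

### 1.2 Previous results

Let the columns of $D$ occupy the content intervals $[p_1,q_1],\dots,[p_L,q_L]$. If $\mathbf k$ is *diagonal-constant*, say $k_u=a_{c(u)}$, then

$$\zeta_N^t(\mathbf k)=\det\big(\zeta_N^t(a_{q_j},a_{q_j-1},\dots,a_{p_i})\big)_{1\le i,j\le L}.\tag{1}$$

An entry is $1$ if $q_j=p_i-1$ and $0$ if $q_j<p_i-1$. For a partition $\lambda$ we have $p_i=i-\lambda_i'$ and $q_j=j-1$, and (1) is the main theorem of [B].

The case $t=0$, including skew shapes, is due to [NPY]. Bachmann and Charlton [BC] and Foley and King [FK1] extended it to all outside decompositions in the sense of Hamel and Goulden [HG]. Foley and King [FK2] then proved a supersymmetric version, which covers every $t$, every skew shape and every outside decomposition. Yu [Yu] recently gave a Hopf-algebraic treatment. All of these results assume constant diagonals. In a different direction, Adilzhan and Yeliussizov [AY] treat flagged Schur functions.

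For arbitrary entries and $t=0$, [NPY] gives a determinant-like sum minus an error term, which is a sum over all intersecting systems of lattice paths. Nakasuji and Takeda [NT] and Nakasuji and Ohno [NO] showed that the error disappears after summing over the $G$-orbit of $\mathbf k$. The introduction of [NT] raises the question of explicit formulas without the diagonal assumption.

### 1.3 New results

A *forest on $D$* assigns to some boxes $u$ a parent $F(u)\in D$ of smaller content. The other boxes are its roots. It is *branched* if two boxes have the same parent. Let $\kappa(x,y)$ be $1$, $t$ or $0$ according as $x<y$, $x=y$ or $x>y$, and put

$$\zeta_N^t(F;\mathbf k)=\sum_{m:D\to\{1,\dots,N-1\}}\ \prod_{u\text{ not a root}}\kappa(m_u,m_{F(u)})\prod_{u\in D}m_u^{-k_u}.$$

This is the product of the corresponding sums for the trees of $F$. A path contributes an interpolated multiple zeta value. At $t=0$ a general tree contributes an arborified multiple zeta value in the sense of Ecalle (see [M]).

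Place an arrow $\downarrow$ or $\leftarrow$ in each box of $D$, so that no $\leftarrow$ points out of $D$. The parent of a box is the box it points to, and a box whose $\downarrow$ points out of $D$ is a root. We call the result an *arrow forest*. Its sign is $\operatorname{sgn}F=(-1)^{\#\leftarrow}$.

**Theorem A.** *For every diagram $D$, every $\mathbf k\in\mathbb C^D$ and every $N\ge1$,*

$$\zeta_N^t(\mathbf k)=\sum_{F\text{ arrow forest}}\operatorname{sgn}(F)\,\zeta_N^t(F;\mathbf k).\tag{2}$$

*One may let $N\to\infty$ if the entries are positive integers and the bottom entry of each column is at least $2$.*

*The expansion is unique: for each $t\in\mathbb C$, the functions $\mathbf k\mapsto\zeta^t(F;\mathbf k)$ on $\mathbb Z_{\ge2}^D$, for all forests $F$ on $D$, are linearly independent.*

Let $\mathrm{JT}_N^t(\mathbf k)$ be the contribution of the unbranched forests to (2).

**Theorem B.** *The unbranched arrow forests correspond bijectively to the permutations $\pi\in S_L$ with $q_{\pi(i)}\ge p_i-1$ for all $i$. The forest of $\pi$ has sign $\operatorname{sgn}\pi$, and its paths occupy the nonempty content intervals $[p_i,q_{\pi(i)}]$. The branched part of (2) sums to zero over every $G$-orbit of tableaux.*

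Thus for diagonal-constant $\mathbf k$, formula (2) reduces to (1). Summing over an orbit gives the formulas of [NT, NO], now for all $t$. In Sections 2 and 3 we prove (2) and Theorem B for all outside decompositions and for arbitrary weights, in a form that also contains the determinant theorem of [FK2].

The smallest example is

$$\zeta^t\begin{pmatrix}\alpha&\beta\\ \gamma&\delta\end{pmatrix}=\zeta^t(\alpha,\gamma)\zeta^t(\beta,\delta)-\zeta^t(\beta,\alpha,\gamma)\zeta^t(\delta)+T(\alpha,\delta)-T(\delta,\alpha),$$

where

$$T(x,y)=\sum_{m_1,\dots,m_4\ge 1}\frac{\kappa(m_1,m_2)\,\kappa(m_2,m_4)\,\kappa(m_3,m_4)}{m_1^\beta\, m_2^x\, m_3^y\, m_4^\gamma}.$$

If only the diagonals meeting the last few columns are constant, the corresponding Laplace expansion of (1) survives, and no trees are needed.

**Theorem C.** *Let $D$ be the diagram of a partition $\lambda$, and let $1\le\ell<L=\lambda_1$. Suppose $k_u=a_{c(u)}$ whenever $c(u)\ge p_{\ell+1}$. The other entries are arbitrary. Then*

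$$\zeta_N^t(\mathbf k)=\sum_J(-1)^{\sum_i(j_i-i)}\,\zeta_N^t(\mathbf k^J)\,\det\big(\zeta_N^t(a_{j-1},\dots,a_{p_i})\big)_{i>\ell,\ j\notin J}.$$

*Here $J=\{j_1<\dots<j_\ell\}$ runs over the $\ell$-subsets of $\{1,\dots,L\}$ containing every positive $j<p_{\ell+1}$. The skew tableau $\mathbf k^J$ consists of the first $\ell$ columns of $\mathbf k$, with column $i$ extended upwards by the entries $a_i,\dots,a_{j_i-1}$.*

Our last theorem shows that the branched terms cannot be avoided by any other choice of Jacobi–Trudi type determinant. Take one variable $z_c\in\mathbb Z_{\ge0}$ for each content of $D$, and let $\mathbf k+z$ have entries $k_u+z_{c(u)}$. A *form* is an expression $b+\sum_c n_cz_c$ with integers $b\ge2$ and $n_c\ge0$, not all $n_c$ zero.

Let $I$ be the $\mathbb C$-span of the functions

$$z\mapsto \zeta(\ell_1,\dots,\ell_e)=\sum_{0<m_1<\dots<m_e}m_1^{-\ell_1}\cdots m_e^{-\ell_e},$$

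where $e\ge1$ and the $\ell_i$ are forms. Splitting a sum according to the relative order of its variables shows that $I$ is closed under multiplication, and that it contains all the tableau and tree sums with forms as entries. Let $I^r$ be the span of the products of $r$ elements of $I$.

**Theorem D.** *Fix $t\in\mathbb C$, and let $\omega:\mathbb Z_{\ge2}^D\to\mathbb C$ have finite support. The following are equivalent.*

1. *$\omega(\mathbf k\circ\sigma)=\omega(\mathbf k)$ for all $\mathbf k$ and all $\sigma\in G$.*
2. *$\sum_{\mathbf k}\omega(\mathbf k)\zeta^t(\mathbf k+z)=\sum_{\mathbf k}\omega(\mathbf k)\mathrm{JT}^t(\mathbf k+z)$ for all $z$.*
3. *The function $\sum_{\mathbf k}\omega(\mathbf k)\zeta^t(\mathbf k+z)$ lies in $I^{r(D)}$.*

*In particular, $\zeta^t(\mathbf k+z)\in I^{r(D)}$ if and only if $\mathbf k$ is diagonal-constant.*

To interpret condition 3, consider a family of ribbons with $d_c$ boxes of content $c$ in total, for every $c$. At least $d_c-d_{c-1}$ of them start at content $c$, so there are at least $r(D)$ ribbons. Hence every Jacobi–Trudi, Giambelli or Hamel–Goulden determinant lies in $I^{r(D)}$, however the entries of each diagonal are distributed in it. The diagonal hypothesis of [B] and the full symmetrization of [NT, NO] are therefore necessary for such formulas. Theorem D concerns identities in $z$. It does not exclude numerical coincidences at a single tableau.

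**Sources of the methods.** Reducing sums over posets to sums over forests by inclusion–exclusion appears in work of Boussicault and Féray [BF, F]. The row reduction in Proposition 3 adapts the classical determinantal proof of the branching rule for Schur polynomials. Lemma 4 is the Varchenko–Gelfand basis [VG] for the braid arrangement. We give direct proofs of these steps.

## 2. Factoring the weight

**Lemma 1.** *We have $d_{c\pm1}\ge d_c-1$. If $D_c=\{u_1,\dots,u_d\}$ is nonempty and listed from northwest to southeast, there are points $v_0,\dots,v_d$ with $u_s^\leftarrow=v_{s-1}$, $u_s^\downarrow=v_s$ and*

$$\{v_1,\dots,v_{d-1}\}\subseteq D_{c-1}\subseteq\{v_0,\dots,v_d\}.\tag{3}$$

*Proof.* By convexity the boxes of $D_c$ are consecutive, and two consecutive ones span a $2\times2$ square in $D$. This gives everything except the second inclusion.

Let $n\ge1$. If $v_0-(n,n)\in D$, then $v_0-(n,n)\le u_1-(1,1)\le u_1$ forces $u_1-(1,1)\in D$, which is false. Likewise $u_d\le u_d+(1,1)\le v_d+(n,n)$ excludes $v_d+(n,n)$. ∎

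We now work in greater generality. Let $R$ be a commutative ring and $X=\{1,\dots,N-1\}$. Choose an element $t_x\in R$ for each $x\in X$ and a function $f_u:X\to R$ for each $u\in D$.

For an ordered filling $m$, let $w(m)$ be the product of a factor $t_x$ for each vertical equality with value $x$ and a factor $1-t_x$ for each horizontal one. Put $w(m)=0$ if $m$ is not ordered. Define

$$Z(f)=\sum_{m:D\to X}w(m)\prod_uf_u(m_u).$$

The choice $t_x=t$, $f_u(x)=x^{-k_u}$ gives $\zeta^t_N(\mathbf k)$. Choosing every $t_x\in\{0,1\}$ gives the supertableaux of [FK2].

Define $\kappa$ as before, but with $\kappa(x,x)=t_x$. For $u\in D$ put

$$\Delta_u(m)=\kappa(m_u,b_u)-\kappa(m_u,l_u).$$

Here $b_u=m_{u^\downarrow}$, or $+\infty$ if $u^\downarrow\notin D$. Similarly $l_u=m_{u^\leftarrow}$, or $-\infty$ if $u^\leftarrow\notin D$.

**Lemma 2.** *For every map $m:D\to X$, ordered or not, $w(m)=\prod_{u\in D}\Delta_u(m)$.*

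*Proof.* If $l_u=b_u$, then $\Delta_u=0$. If $l_u<b_u$, then

$$\Delta_u=\begin{cases}1&l_u<m_u<b_u,\\ t_{m_u}&m_u=b_u,\\ 1-t_{m_u}&m_u=l_u,\\ 0&\text{otherwise.}\end{cases}$$

If $m$ is ordered, then $l_u<b_u$ for all $u$, because $u^\downarrow=u^\leftarrow+(1,1)$. The product is then $w(m)$.

It remains to show that $m$ is ordered whenever all $\Delta_u$ are nonzero. We prove by induction on $c(u)$ that $l_u<b_u$ and $l_u\le m_u\le b_u$. By the computation above, it is enough to show $l_u\le b_u$.

This is clear if one of the two neighbours is missing. Otherwise the box $v$ below $u^\leftarrow$ and to the left of $u^\downarrow$ lies in $D$. The induction hypothesis, applied to $u^\leftarrow$ and $u^\downarrow$, gives $l_u\le m_v\le b_u$.

Finally, any two consecutive boxes of a diagonal are $u^\leftarrow$ and $u^\downarrow$ for some $u\in D$. So $m$ increases strictly along diagonals, and it is ordered. ∎

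Now declare each integer $c$ to be *vertical* or *horizontal*, arbitrarily. For $u\in D_c$ set

$$(u^+,u^-,\kappa_c)=\begin{cases}(u^\downarrow,u^\leftarrow,\kappa)&c\text{ vertical},\\(u^\leftarrow,u^\downarrow,1-\kappa)&c\text{ horizontal}.\end{cases}$$

In both cases

$$\Delta_u(m)=\kappa_c(m_u,m_{u^+})-\kappa_c(m_u,m_{u^-}),\tag{4}$$

where the first term means $1$ if $u^+\notin D$, and the second means $0$ if $u^-\notin D$.

An *arrow forest* now lets each box point to $u^+$ or $u^-$, the latter only if $u^-\in D$. Its sign is $-1$ to the number of boxes pointing to $u^-$. Put

$$Z(F;f)=\sum_{m:D\to X}\ \prod_{u\text{ not a root}}\kappa_{c(u)}(m_u,m_{F(u)})\prod_uf_u(m_u).$$

Expanding the product in Lemma 2 by means of (4) proves the following.

**Theorem A′.** *For arbitrary $t_x$ and $f_u$, and every choice of directions,*

$$Z(f)=\sum_{F\text{ arrow forest}}\operatorname{sgn}(F)\,Z(F;f).$$

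Taking all directions vertical gives (2). In that case every root is at the bottom of a column, and every summation variable in a tree is at most the variable of its root. Under the hypothesis of Theorem A, each tree sum is therefore dominated by a constant times $\sum_x x^{-2}(1+\log x)^{|D|}$. This proves the convergence statement. Uniqueness is proved in Section 4.

## 3. The determinant inside the forest sum

Reverse the numbering in Lemma 1 when $c$ is horizontal. Then in both cases $u_s^+=v_s$ and $u_s^-=v_{s-1}$, and (3) holds.

The forest in which every box points to $u^+$ is a union of paths $\theta_1,\dots,\theta_L$. These ribbons form the outside decomposition whose cutting strip has the chosen directions (see [FK2, Section 3]). Let $[p_i,q_i]$ be the content interval of $\theta_i$. If all directions are vertical, the $\theta_i$ are the columns.

In this forest only $u_d$ can be a root in $D_c$, and only $v_0$ can be a leaf in $D_{c-1}$. If $d_c=0$, then $d_{c-1}\le 1$. Hence the $p_i$ are distinct, and so are the $q_i$.

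For the next proposition, let the $\kappa_c:X\times X\to R$ be *arbitrary* functions, and define $\Delta_u$ by (4). Choose functions $\varphi_c:X\to R$ for $c\in\mathbb Z$. Adjoin a symbol $*$ with $\kappa_c(x,*)=1$. For $y\in X\cup\{*\}$ define

$$g_{c,q}(y)=\begin{cases}0&c>q+1,\\1&c=q+1,\\ \sum_{x\in X}\varphi_c(x)\kappa_c(x,y)\,g_{c+1,q}(x)&c\le q,\end{cases}$$

and put $H(p,q)=g_{p,q}(*)$. For $p\le q$, $H(p,q)$ is the sum attached to a path with contents $p,\dots,q$. Finally, let

$$A_c=\sum_{(m_u)_{c(u)\ge c}}\ \prod_{c(u)\ge c}f_u(m_u)\Delta_u(m).$$

This is a function of the values of $m$ on $D_{c-1}$.

**Proposition 3.** *Suppose $f_u=\varphi_{c(u)}$ whenever $c(u)\ge c$. Then $A_c=\det M_c$. The rows and columns of $M_c$ are indexed by $K_c=\{i:q_i\ge c-1\}$, and*

$$M_c(i,j)=\begin{cases}g_{c,q_j}(y_i)&p_i<c,\\H(p_i,q_j)&p_i\ge c,\end{cases}$$

*where $y_i$ is the value of $m$ at the box $\theta_i\cap D_{c-1}$.*

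*Proof.* We use descending induction on $c$. For large $c$ both sides are $1$.

Let $D_c=\{u_1,\dots,u_d\}$, and let $\theta_{i_s}$ be the path containing $u_s$. Put $x_s=m_{v_s}$ when $v_s\in D$. Put $x_d=*$ if $d\ge1$ and $v_d\notin D$. If $d=0$, let $v_0$ denote the box of $D_{c-1}$ if there is one, and otherwise regard $v_0$ as lying outside $D$. For $1\le s\le d$, row $i_s$ of $M_c$ has entries $g_{c,q_j}(x_s)$.

We obtain $A_c$ from $A_{c+1}=\det M_{c+1}$ by multiplying by $\prod_s\varphi_c(m_{u_s})\Delta_{u_s}$ and summing over the $m_{u_s}$. The variable $m_{u_s}$ occurs only in row $i_s$ of $M_{c+1}$. By multilinearity, the effect is to replace that row by

$$\big(g_{c,q_j}(x_s)-g_{c,q_j}(x_{s-1})\big)_{j\in K_{c+1}}.\tag{5}$$

The second term is absent if $s=1$ and $v_0\notin D$. All other rows have $p_i\ge c+1$ and do not change.

Suppose $v_0\notin D$. Then $K_c=K_{c+1}$. Taking partial sums of the rows (5) gives $M_c$.

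Suppose $v_0\in D$. Then $v_0$ ends a path $\theta_{i_0}$, so $q_{i_0}=c-1$ and $K_c=K_{c+1}\cup\{i_0\}$. Column $i_0$ of $M_c$ has entry $1$ in rows $i_0,\dots,i_d$ and $0$ elsewhere. Subtract row $i_{s-1}$ from row $i_s$ for $s=d,\dots,1$. The only nonzero entry left in column $i_0$ is the diagonal entry $1$, and its complementary minor is the determinant with rows (5). ∎

Taking $c$ to be the least content of $D$ gives

$$\sum_F\operatorname{sgn}(F)\,Z(F;f)=\det\big(H(p_i,q_j)\big)_{1\le i,j\le L}\qquad\text{when all }f_u=\varphi_{c(u)}.\tag{6}$$

Together with Theorem A′, this recovers the determinant formulas of [B, BC, FK2]. Since (6) holds for arbitrary kernels, it also determines which forests cancel.

Call two forests *isomorphic* if they are isomorphic by a bijection preserving contents. For forests on $D$, this means that they lie in the same $G$-orbit. Call $\pi\in S_L$ *admissible* if $q_{\pi(i)}\ge p_i-1$ for all $i$.

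**Theorem B′.** *Fix any choice of directions.*

*(a) The signs of the arrow forests in any branched isomorphism class sum to zero.*

*(b) There is a sign-preserving bijection $\pi\mapsto F_\pi$ from the admissible permutations to the unbranched arrow forests. The paths of $F_\pi$ occupy the nonempty intervals $[p_i,q_{\pi(i)}]$.*

*Proof.* Take $|X|\ge|D|$, and let all $\varphi_c(x)$ and $\kappa_c(x,y)$ be independent indeterminates over $\mathbb Z$. In a forest sum, an injective $m$ gives a monomial that records the vertices, their contents and the edges. This monomial occurs only in the sums of isomorphic forests. So the sums of non-isomorphic forests with $|D|$ vertices are linearly independent.

The right side of (6) is the signed sum, over admissible $\pi$, of the sums for the unions of paths with intervals $[p_i,q_{\pi(i)}]$. Each such union has $\sum_i(q_{\pi(i)}-p_i+1)=|D|$ vertices. Comparing isomorphism classes in (6) proves (a).

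The $p_i$ are distinct and the $q_i$ are distinct, so different admissible permutations give non-isomorphic unions of paths. To deduce (b), it remains to show that an unbranched arrow forest is determined by its isomorphism class.

In such a forest, $u_s$ and $u_{s+1}$ cannot both point to $v_s$. Hence the arrows on $u_1,\dots,u_d$ read $-\cdots-+\cdots+$, with $e$ minus signs, say. Then $v_e$ is the only one of $v_0,\dots,v_d$ that is not pointed to.

Suppose the arrows of content less than $c$ are known. Each diagonal has at most one root, so a path is identified by the content of its root. The isomorphism class therefore tells us which box of $D_{c-1}$, if any, is a leaf. If $v_0\notin D$, then $e=0$. If $v_0\in D$, then $v_e$ is that leaf, or $e=d$ when there is no leaf. So the arrows on $D_c$ are determined. ∎

*Proof of Theorem B.* Take all directions vertical. The first two assertions are part (b). The sum $\sum_{\sigma\in G}\zeta_N^t(F;\mathbf k\circ\sigma)$ depends only on the isomorphism class of $F$, so the last assertion follows from (a). ∎

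*Proof of Theorem C.* Take all directions vertical, and apply Proposition 3 with $c=p_{\ell+1}$. Then $K_c=\{i:\max(c,1)\le i\le L\}$. The rows $i>\ell$ have $p_i\ge c$, and their entries are $\zeta_N^t(a_{j-1},\dots,a_{p_i})$. The rows $i\le\ell$ have $p_i<c$.

Expand $\det M_c$ along the rows $i>\ell$. The complementary column sets are the sets $J\cap K_c$ with $J$ as in the theorem, and the sign is $(-1)^{\sum(j_i-i)}$. The columns of $\mathbf k^J$ occupy the intervals $[p_i,j_i-1]$. So by Proposition 3 again, the complementary minor is the function $A_c$ for $\mathbf k^J$.

The tableaux $\mathbf k$ and $\mathbf k^J$ have the same boxes and entries in contents less than $c$. Multiply by $\prod_{c(u)<c}m_u^{-k_u}\Delta_u(m)$, sum over the remaining variables, and apply Lemma 2. ∎

## 4. Uniqueness

For $E\subseteq D$, let $V(E)$ be the space of complex functions on the total orders of $E$. We regard its elements as functions of injective maps $m:E\to\mathbb Z_{>0}$ that depend only on relative order.

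Fix a total order $\lhd$ on $D$ in which boxes of smaller content come first. A *$\lhd$-forest* on $E$ assigns to some $u\in E$ a parent $F(u)\lhd u$ in $E$. Put

$$\kappa_F(m)=\prod_{u\text{ not a root}}\mathbf 1[m_u<m_{F(u)}].$$

**Lemma 4.** *The functions $\kappa_F$, for the $\lhd$-forests $F$ on $E$, form a basis of $V(E)$.*

*Proof.* Let $u$ be the $\lhd$-last element of $E$. Given an order on $E\setminus\{u\}$, there are $|E|$ positions for $u$. The constant $1$ and the step functions $\mathbf 1[m_u<m_v]$, for $v\ne u$, form a basis of the functions on these positions. So each $W\in V(E)$ has a unique expression

$$W=W_0+\sum_{v\ne u}W_v\,\mathbf 1[m_u<m_v],\qquad W_0,W_v\in V(E\setminus\{u\}).$$

Now use induction on $|E|$. ∎

We use the standard uniqueness of Dirichlet coefficients: an absolutely convergent Dirichlet series in finitely many variables that vanishes at all large integer points has zero coefficients. To see this, let the variables tend to infinity one at a time.

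*End of the proof of Theorem A.* Suppose $\sum_Fa_F\zeta^t(F;\mathbf k)=0$ for all $\mathbf k\in\mathbb Z_{\ge2}^D$. The coefficient of $\prod_u m_u^{-k_u}$ for injective $m$ gives $\sum_Fa_F\kappa_F(m)=0$. Every forest on $D$ is a $\lhd$-forest, so all $a_F$ vanish by Lemma 4. ∎

## 5. Proof of Theorem D

Theorem B gives $1\Rightarrow2$. An unbranched arrow forest has at least $d_c-d_{c-1}$ roots on $D_c$, hence at least $r(D)$ trees. This gives $2\Rightarrow3$.

For $3\Rightarrow1$ we construct a linear map that annihilates products, compute it for diagrams with $r(D)=2$, and reduce the general case to that one.

### 5.1 The tree part

Let $y_{uv}$ be commuting indeterminates. By Lemma 4, we can define a linear map $\tau_E$ on $V(E)$ by

$$\tau_E(\kappa_F)=\begin{cases}\prod_{u\text{ not a root}}y_{u,F(u)}&\text{if $F$ has exactly one root},\\0&\text{otherwise.}\end{cases}$$

If $E=B\sqcup B'$ with both parts nonempty, then

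$$\tau_E(WW')=0\qquad\text{for }W\in V(B),\ W'\in V(B').\tag{7}$$

Indeed, expanding $W$ and $W'$ by Lemma 4 produces only forests with at least two roots.

Now let $E$ be a diagram. Let $S_E\in V(E)$ be the indicator of the *standard* orders, those increasing along rows and columns. Lemma 2, with all directions vertical, gives $S_E=\sum_F\operatorname{sgn}(F)\kappa_F$, summed over the arrow forests of $E$. By Lemma 1, $E$ has a unique box $u_0$ of least content, and this box is always a root. Therefore

$$P_E:=\tau_E(S_E)=\prod_{u\ne u_0}\big(y_{u,u^\downarrow}-y_{u,u^\leftarrow}\big),\tag{8}$$

where $y_{uv}$ is read as $0$ if $v\notin E$. For a ribbon, $P_E$ is a monomial up to sign, and in particular nonzero.

The group $G(E)$ preserves contents, so it sends arrow forests to $\lhd$-forests. Hence for $\sigma\in G(E)$, the map $\tau_E$ sends the function $m\mapsto S_E(m\circ\sigma)$ to $\sigma P_E$, where $\sigma y_{uv}=y_{\sigma u,\sigma v}$.

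**Lemma 5.** *Let $E$ be a diagram whose contents form an interval. Suppose its diagonals have two boxes for $c$ in a nonempty interval $[a,b]$, and one box otherwise. If $\nu:G(E)\to\mathbb C$ satisfies $\sum_\sigma\nu(\sigma)\,\sigma P_E=0$, then $\nu$ is constant.*

*Proof.* The group $G(E)$ is generated by the commuting transpositions $s_c$ of the diagonals $E_c$, for $a\le c\le b$. It suffices to show that $P_E$ has a nonzero $\chi$-component for every nontrivial character $\chi$. For then $\sum_\sigma\nu(\sigma)\chi(\sigma)=0$ for all such $\chi$, and $\nu$ is constant.

Let $Y_c$ be the polynomial ring in the $y_{uv}$ with $u\in E_c$ and $v\in E_{c-1}$. Write $P_E=\prod_cP_c$, where $P_c\in Y_c$ collects the factors of (8) with $c(u)=c$. By Lemma 1, $a-1$ and $b+1$ are contents of $E$, and the factors are as follows.

- For $c\notin[a,b+1]$, the factor $P_c$ is nonzero and fixed by $G(E)$.
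- $P_a=-y_{uv}y_{u'v}$, where $E_a=\{u,u'\}$ and $E_{a-1}=\{v\}$. It is fixed by $s_a$.
- $P_{b+1}=y_{uv'}-y_{uv}$, where $E_{b+1}=\{u\}$ and $E_b=\{v,v'\}$. It is negated by $s_b$.
- For $a<c\le b$ we have $P_c=(y_{uv'}-y_{uv})\,y_{u'v}$, for a suitable labelling $E_c=\{u,u'\}$, $E_{c-1}=\{v,v'\}$.

In the last case, for $\eta,\eta'\in\{\pm1\}$,

$$\begin{aligned}(1+\eta s_c)(1+\eta's_{c-1})P_c={}&(1+\eta\eta')\,y_{uv'}y_{u'v}+(\eta+\eta')\,y_{uv}y_{u'v'}\\&-(1+\eta)\big(y_{uv}y_{u'v}+\eta'y_{uv'}y_{u'v'}\big).\end{aligned}$$

This is nonzero unless $(\eta,\eta')=(-1,1)$.

The rings $Y_c$ have disjoint sets of variables. Decompose $\bigotimes_cY_c$ into joint eigenspaces, recording the eigenvalue $\eta_c$ of $s_c$ on $Y_c$ and the eigenvalue $\eta_c'$ of $s_c$ on $Y_{c+1}$. On such an eigenspace, $G(E)$ acts by the character $s_c\mapsto\eta_c\eta'_c$. The component of $P_E$ in it is the product of the components of the $P_c$. It is therefore nonzero provided that

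$$\eta_a=1,\qquad\eta'_b=-1,\qquad(\eta_c,\eta'_{c-1})\ne(-1,1)\quad(a<c\le b).\tag{9}$$

Given $\chi\ne1$, let $e$ be the largest index with $\chi(s_e)=-1$. Put $\eta_c=1$ for $c\le e$ and $\eta_c=-1$ for $c>e$, and put $\eta'_c=\chi(s_c)\eta_c$. Then $\eta'_c=-1$ for all $c\ge e$, so (9) holds. ∎

### 5.2 Arbitrary diagrams

Write $r=r(D)$. An *$r$-fold product* is a function $W_1\cdots W_r\in V(D)$ with $W_j\in V(B_j)$, where $D=B_1\sqcup\dots\sqcup B_r$ and all $B_j$ are nonempty.

**Proposition 6.** *Let $\nu:G\to\mathbb C$, and suppose that*

$$W(m)=\sum_{\sigma\in G}\nu(\sigma)S_D(m\circ\sigma)$$

*is a linear combination of $r$-fold products. Then $\nu(s)=\nu(1)$ for every transposition $s$ of two consecutive boxes of a diagonal.*

*Proof.* **Step 1: cutting $D$ into $r-1$ pieces.** Say that a box has *level* $i$ if it is the $i$-th box of its diagonal, counted from the northwest. If $v\le u$ in $D$ and $v-(n,n)\in D$ with $n\ge0$, then $u-(n,n)\in D$ by convexity. So the level is weakly increasing on $D$.

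For each $i\ge1$ and each maximal interval of $\{c:d_c\ge i\}$, form a *piece* from the boxes of level $i$ with content in that interval. Exactly $\max(d_c-d_{c-1},0)$ pieces start at content $c$, so there are $r$ pieces. Adjacent boxes of the same level lie in the same piece.

Let $s$ exchange a box of level $i$ in the piece $\theta$ with a box of level $i+1$ in the piece $\theta'$. List the pieces by increasing level, with $\theta$ last in its level and $\theta'$ first in its level. Merge these two into $E=\theta\cup\theta'$. This gives a list $E_1,\dots,E_{r-1}$.

The position in this list increases weakly along rows and columns. Any two comparable boxes are joined by a monotone path in $D$, so the position is weakly increasing on $D$. Hence each $E_j$ is convex. The content interval of $\theta'$ lies in that of $\theta$. So $E$ satisfies the hypothesis of Lemma 5, and the other $E_j$ are ribbons.

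**Step 2: a map that annihilates $r$-fold products.** Restrict functions on $D$ to the orders in which $E_1<E_2<\dots<E_{r-1}$. This gives a linear map

$$\rho:V(D)\to V(E_1)\otimes\dots\otimes V(E_{r-1}).$$

Let $\Psi=(\tau_{E_1}\otimes\dots\otimes\tau_{E_{r-1}})\circ\rho$.

Consider an $r$-fold product with blocks $B_1,\dots,B_r$. There are only $r-1$ pieces, so some $E_j$ meets at least two blocks. The image of the product under $\rho$ is a sum of pure tensors whose $j$-th factor is a product of elements of the spaces $V(E_j\cap B_n)$, $1\le n\le r$. By (7), $\Psi$ annihilates the product. Thus $\Psi(W)=0$.

**Step 3: computing $\Psi(W)$.** Let $m$ satisfy $E_1<\dots<E_{r-1}$. Then $m$ increases along each diagonal, except possibly on the two consecutive boxes that the diagonal has in $E$. A standard order increases along every diagonal. So $m\circ\sigma$ can be standard only if $\sigma\in G(E)$. For such $\sigma$, it is standard exactly when its restriction to each $E_j$ is standard.

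Up to the order of the tensor factors, it follows that

$$0=\Psi(W)=\Big(\sum_{\sigma\in G(E)}\nu(\sigma)\,\sigma P_E\Big)\otimes\bigotimes_{E_j\ne E}P_{E_j}.$$

The ribbon factors are nonzero. By Lemma 5, $\nu$ is constant on $G(E)$, and this group contains $s$. ∎

### 5.3 From zeta functions to orders

**Lemma 7.** *The functions $\zeta(\mathbf w)$ of $z$, for distinct words $\mathbf w=(\ell_1,\dots,\ell_e)$ of forms, are linearly independent over $\mathbb C$.*

*Proof.* Let $\zeta'(\mathbf w)$ be the same sum restricted to $m_1>1$, with $\zeta'(\emptyset)=1$. Then

$$\zeta(\ell_1,\dots,\ell_e)=\zeta'(\ell_1,\dots,\ell_e)+\zeta'(\ell_2,\dots,\ell_e).$$

Looking at the longest words, we see that a nontrivial relation among the $\zeta(\mathbf w)$ gives a nontrivial relation $\sum_{\mathbf w}a_{\mathbf w}\zeta'(\mathbf w)=0$.

Write $\ell_i=b_i+\sum_cn_{ic}z_c$, and call $\sum_{i,c}n_{ic}$ the degree of $\mathbf w$. Choose $\mathbf w$ of least degree with $a_{\mathbf w}\ne0$. Choose primes $x_1<\dots<x_e$, and put $Q_c=\prod_ix_i^{n_{ic}}$. We compute the Dirichlet coefficient of $\prod_cQ_c^{-z_c}$ in the relation.

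Suppose that a word $\mathbf w'$ with $a_{\mathbf w'}\neq0$ contributes through summation variables $1<m_1<m_2<\cdots$. Let $\Omega$ count prime factors with multiplicity. Then

$$\deg\mathbf w=\sum_c\Omega(Q_c)=\sum_{j,c}n'_{jc}\,\Omega(m_j)\ge\deg\mathbf w'\ge\deg\mathbf w.$$

Every form has a nonzero linear part, so all $m_j$ are prime. By unique factorization, $(m_j)=(x_j)$ and $n'_{jc}=n_{jc}$. Hence

$$\sum_{\mathbf w'}a_{\mathbf w'}\prod_ix_i^{-b'_i}=0,$$

where the sum runs over the words with the same linear parts as $\mathbf w$. A Laurent polynomial that vanishes at all increasing tuples of primes is zero, as one sees by varying the last prime and using induction. So $a_{\mathbf w}=0$, a contradiction. ∎

*Proof of $3\Rightarrow1$.* Fix $\mathbf k^0\in\mathbb Z_{\ge2}^D$. Put $\ell_u=k^0_u+z_{c(u)}$ and $n=|D|$. For $\Phi\in I$ and a bijection $m:D\to\{1,\dots,n\}$, let $W_\Phi(m)$ be the coefficient of

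$$\zeta\big(\ell_{m^{-1}(1)},\dots,\ell_{m^{-1}(n)}\big)$$

in $\Phi$. By Lemma 7, this defines a linear map $I\to V(D)$.

No $\ell_u$ is a sum of two or more forms. So when we split a sum according to the relative order of its variables, terms in which two variables coincide do not contribute to $W_\Phi$.

For a product $\Phi=\zeta(\mathbf w_1)\cdots\zeta(\mathbf w_r)$ with nonempty words, this gives

$$W_\Phi(m)=\sum_{D=B_1\sqcup\dots\sqcup B_r}\ \prod_{j=1}^r\mathbf 1\big[\text{the }\ell_u,\ u\in B_j,\text{ listed in the order }m,\text{ spell }\mathbf w_j\big].$$

Thus $W_\Phi$ is a linear combination of $r$-fold products whenever $\Phi\in I^r$.

Now let $\Phi=\sum_{\mathbf k}\omega(\mathbf k)\zeta^t(\mathbf k+z)$. Only standard orders contribute, each with weight $1$. Write such an order as $m\circ\sigma$ with $\sigma\in\operatorname{Sym}(D)$. For the tableau $\mathbf k$, it produces the required word exactly when $k_u+z_{c(u)}=\ell_{\sigma u}$ for all $u$. This means that $\sigma\in G$ and $\mathbf k=\mathbf k^0\circ\sigma$. Hence

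$$W_\Phi(m)=\sum_{\sigma\in G}\omega(\mathbf k^0\circ\sigma)\,S_D(m\circ\sigma).$$

If $\Phi\in I^r$, Proposition 6 gives $\omega(\mathbf k^0\circ s)=\omega(\mathbf k^0)$ for every transposition $s$ of consecutive boxes of a diagonal. These transpositions generate $G$, and $\mathbf k^0$ was arbitrary. So $\omega$ is $G$-invariant. ∎
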